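\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\F}{\mathrm F}
\newcommand{\bd}{\mathbf d}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\textsf{Step #1.}}}

\title{A short proof of propagation of chaos\\
for mean field rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

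\begin{document}
\maketitle

\begin{abstract}
Bailleul, Catellier and Delarue proved propagation of chaos, with a rate, for the equation
\[
dX_t=\F\bigl(X_t,\cL(X_t)\bigr)\,dW_t
\]
driven by a random rough path. We deduce both their qualitative and their quantitative theorem from one elementary pathwise inequality. The proof dispenses with their assumption on the local accumulation of the empirical rough set-up, and it gives the rate $n^{-1/2}$ in every dimension.
\end{abstract}

\noindent\textit{MSC:} 60H10, 60L20.

\noindent\textit{Keywords:} random rough differential equations, particle system, mean field interaction, propagation of chaos, convergence rate.

\section{Introduction}

Since the works of Kac \cite{Kac} and McKean \cite{McK}, nonlinear evolutions of probability measures have been studied as limits of large systems of weakly interacting particles; see \cite{Szn} for Brownian inputs. When the input is not a semimartingale, rough paths replace It\^o calculus. One then wants to show that the equation
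\begin{equation}\label{eq:mf}
dX_t=\F\bigl(X_t,\cL(X_t)\bigr)\,dW_t
\end{equation}
describes the large $n$ behaviour of the system
\begin{equation}\label{eq:ps}
dX^{i,n}_t=\F\bigl(X^{i,n}_t,\mu^n_t\bigr)\,dW^i_t,
\qquad \mu^n_t=\frac1n\sum_{j=1}^n\delta_{X^{j,n}_t},
\end{equation}
driven by independent copies of the initial condition and of the signal. A drift is included by making time a component of $W$.

Cass and Lyons \cite{CL} treated interactions confined to the drift. The general case is due to Bailleul, Catellier and Delarue, who solved \eqref{eq:mf} in \cite{BCD1} and proved two limit theorems in \cite{BCD2}. The first, \cite[Theorem 4.3]{BCD2}, is the almost sure convergence of the empirical measure. It rests on a continuity theorem for the solution map. The second, \cite[Theorem 5.1]{BCD2}, bounds the distance from the particles to independent copies $\bar X^i$ of $X$ by a multiple of
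\[
\varsigma_n=n^{-1/2}\ \ (d=1),\qquad
\varsigma_n=n^{-1/2}\ln(1+n)\ \ (d=2),\qquad
\varsigma_n=n^{-1/d}\ \ (d\ge3).
\]
It needs a separate and much longer argument, and a further assumption on the local accumulation of the empirical rough set-up over random time intervals.

We obtain both results, as Theorems \ref{thm:chaos} and \ref{thm:rate}, from the inequality
\begin{equation}\label{eq:intro}
\sup_{t\le T}\bigl|X^{i,n}_t-\bar X^i_t\bigr|
\le C\,\Gamma_i\Bigl(\eps^i_n+\Bigl(\frac1n\sum_{j=1}^n(\eps_n^j)^{16}\Bigr)^{1/16}\Bigr),
\end{equation}
which holds outside an event of negligible probability. The $\Gamma_i$ are independent and identically distributed, with moments of all orders, and $\eps^i_n$ is a sampling error that involves only the independent copies. Two observations make the proof of \eqref{eq:intro} short.

\begin{itemize}
\item The comparison of two local expansions can be made \emph{one-sided} (Lemma \ref{lem:G}). It is linear in the difference of the two paths, and it requires regularity of only one of them. We take that one to be $\bar X$, so \eqref{eq:intro} needs no a priori estimate on the particle system.
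\item We follow each particle \emph{from time zero}, treating the mean error of the population as a forcing term, and we average only afterwards. The closing Gronwall argument then has deterministic constants. No integrability is lost from one time interval to the next, and no random dissection common to all particles is needed.
\end{itemize}
It remains to show that $\eps^i_n$ is small. It tends to zero by the law of large numbers, and under the smoothness assumed in \cite[Theorem 5.1]{BCD2} it is of order $n^{-1/2}$.

No estimate of \cite{BCD1,BCD2} is used. We take from \cite{BCD1} only the existence of the solution $X$, which both theorems presuppose. The other tools are classical: well-posedness of finite-dimensional rough equations, the law of large numbers, backward martingale convergence, Burkholder's inequality and Kolmogorov's criterion.

Several ingredients are borrowed. The coupling is Sznitman's \cite{Szn}, as in \cite{BCD2}. From \cite{BCD2} we also keep two ideas: comparing empirical and theoretical norms of the cross integrals, and applying the law of large numbers to the local expansions. We handle rough equations in the manner of Davie \cite{Dav}, with Gubinelli's remainders \cite{Gub}; see also the approximate flows of \cite{Bai}. The counting of intervals comes from \cite{CLL}, and our use of it is a form of the rough Gronwall lemma of \cite{DGHT}. Differentiating the lift of $\F$ along a smaller $L^r$ space is made systematic by Friz, Hocquet and L\^e \cite{FHL}, who study a rough common noise. Dimension-free rates are known for Brownian inputs and smooth coefficients \cite{CST,ST}, and for additive fractional noise \cite{GLM}. Step 2 of Lemma \ref{lem:sampling} proves a bias bound of the kind found in \cite{CST}, with the interpolating measures of Jourdain and Tse \cite{JT}. We do not address fluctuations, or the rougher signals considered in \cite{DS}.

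Section \ref{sec:setup} gives the assumptions and two deterministic lemmas. Section \ref{sec:mf} bounds the solution of \eqref{eq:mf}. Section \ref{sec:chaos} proves \eqref{eq:intro} and propagation of chaos, and Section \ref{sec:rate} proves the rate. Two standard probabilistic estimates are in the Appendix.

\medskip\noindent\textbf{\textsf{Notations.}}
We fix $T>0$, $p\in[2,3)$ and two exponents
\[
1/3<\beta<\alpha<1/p .
\]
For a path $y$ we write $y_{s,t}=y_t-y_s$. The $\gamma$-H\"older seminorm of a two-index function is $[\,\cdot\,]_\gamma$. A \emph{control} is a continuous superadditive function $w\ge0$ on $\{0\le s\le t\le T\}$, and $w(J)=w(s,t)$ for $J=[s,t]$. We write $\|\cdot\|_r$ for the $L^r$ norm of a random variable, $\bd_r$ for the Wasserstein distance, and
$\av{a}_r=(\frac1n\sum_{j\le n}|a^j|^r)^{1/r}$.
Constants $C$ and $c$ are deterministic, and do not depend on $n$, on the particle or on the time variables.

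\section{From Rough Structures to Local Expansions}\label{sec:setup}

\subsection{The Rough Set-Up}

An atomless probability space $(\Omega,\mathcal F,\PP)$ carries $X_0\in L^2(\Omega;\RR^d)$, a continuous $\RR^m$-valued path $W(\omega)$ and its iterated integral $\WW(\omega)$. The space $\Omega^2$ carries the cross integral $\WW^\perp(\omega',\omega)$. These are continuous in time and satisfy, almost surely and for all $s\le u\le t$,
\begin{align*}
\WW_{s,t}(\omega)&=\WW_{s,u}(\omega)+\WW_{u,t}(\omega)+W_{s,u}(\omega)\otimes W_{u,t}(\omega),\\
\WW^\perp_{s,t}(\omega',\omega)&=\WW^\perp_{s,u}(\omega',\omega)+\WW^\perp_{u,t}(\omega',\omega)+W_{s,u}(\omega')\otimes W_{u,t}(\omega).
\end{align*}

\medskip\noindent\textbf{\textsf{Assumption (W).}}
\emph{The variable $[\WW^\perp]_{2/p}$ has moments of all orders. There are a random control $w$ and a variable $K\ge1$ with moments of all orders such that
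\[
\max\Bigl\{t-s,\ |W_{s,t}(\omega)|^p,\ |\WW_{s,t}(\omega)|^{p/2},\ \|\WW^\perp_{s,t}(\cdot,\omega)\|_8^{p/2}\Bigr\}
\le w(s,t,\omega)\le K(\omega)(t-s).
\]
For each $c>0$, the least number $N_c$ of intervals $J$ with $w(J)\le c$ needed to partition $[0,T]$ satisfies $\EE\,e^{\lambda N_c}<\infty$ for all $\lambda>0$.}

\begin{rem}\label{rem:W}
The hypotheses of \cite[Theorem 4.3]{BCD2} imply (W). Let $w_0$ be the natural control of \cite[(2.10)]{BCD2}, which is the smallest control admissible there, and take $w=w_0+(t-s)$. The lower bound holds by the definition of $w_0$. Each term of $w_0$ is at most $t-s$ times a power of a H\"older seminorm of the signal, or of an $L^q$ norm of one. Item (d) of that theorem therefore gives $K$ and all the required moments. Finally, superimpose the greedy partition for $w_0$ at level $c/2$ and a uniform partition of mesh at most $c/2$. This bounds $N_c$ by a constant plus a local accumulation of $w_0$, which has super-exponential tails by item (b).
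\end{rem}

\subsection{Regularity of the Coefficient}

Let $\F:\RR^d\times\mathcal P_2(\RR^d)\to\RR^{d\times m}$, and let $D_\mu$ denote Lions' derivative \cite[Chapter 5]{CD}. The following is the content of Regularity assumptions 1 and 2 of \cite{BCD2}.

\medskip\noindent\textbf{\textsf{Assumption (F).}}
\emph{The functions $\F$, $\partial_x\F$ and $(x,\mu,z)\mapsto D_\mu\F(x,\mu)(z)$ are $C^1$, and $D_\mu\partial_x\F=\partial_xD_\mu\F$. For each $\phi$ among
\begin{equation}\label{eq:seven}
\F,\quad \partial_x\F,\quad \partial_x^2\F,\quad D_\mu\F,\quad
\partial_xD_\mu\F,\quad \partial_zD_\mu\F,\quad D^2_\mu\F,
\end{equation}
the map $(x,Z)\mapsto\phi(x,\cL(Z))(Z(\omega),Z(\omega'))$, with superfluous arguments omitted, is bounded and Lipschitz from $\RR^d\times L^2(\Omega)$ to $L^2(\Omega^2)$.}

\medskip
A \emph{population} is a probability space $(I,\pi)$. A \emph{tagged variable} $A$ consists of a random variable $(A^j)_{j\in I}$ and one further value $A^*$, that of the particle under observation. Products are taken pointwise. The norms
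\[
|A|_r=|A^*|+\|A\|_{L^r(\pi)}
\]
increase with $r$ and obey H\"older's inequality. For an $\RR^d$-valued $Z$ with $|Z|_2<\infty$, let $\nu$ be the law of $(Z^j)$ and put $f(Z)=\F(Z^*,\nu)$. With the derivatives of $\F$ evaluated at $(Z^*,\nu)$, put
\begin{align*}
Df(Z)[A]&=\partial_x\F\,A^*+\int D_\mu\F(Z^j)A^j\,\pi(dj),\\
D^2f(Z)[A,B]&=\partial_x^2\F\,[A^*,B^*]
+\int\partial_xD_\mu\F(Z^j)\bigl([A^*,B^j]+[B^*,A^j]\bigr)\pi(dj)\\
&\quad+\int\partial_zD_\mu\F(Z^j)[A^j,B^j]\,\pi(dj)
+\iint D^2_\mu\F(Z^j,Z^l)[A^j,B^l]\,\pi(dj)\pi(dl).
\end{align*}
Any pair of random variables on $I$ has a copy on $\Omega$. Hence (F) and the Cauchy--Schwarz inequality give, for $k=0,1,2$ and uniformly in the population,
\begin{equation}\label{eq:f}
\begin{split}
\bigl|D^kf(Z)[A_1,\dots,A_k]\bigr|&\le C\prod_{l\le k}|A_l|_{2k},\\
\bigl|\bigl(D^kf(Z)-D^kf(\bar Z)\bigr)[A_1,\dots,A_k]\bigr|&\le C\,|Z-\bar Z|_2\prod_{l\le k}|A_l|_{2k}.
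\end{split}
\end{equation}
By the chain rule and Fubini's theorem, $Df$ and $D^2f$ are the first two derivatives of $f$ along directions of finite $|\cdot|_4$ norm, so Taylor's formula applies along such directions.

\subsection{Local Expansions}

A \emph{tagged signal} is a family of tagged variables $W_t$ and $\WW_{s,t}$ such that
\[
\WW_{s,t}=\WW_{s,u}+\WW_{u,t}+W_{s,u}\otimes W^*_{u,t}.
\]
Given tagged paths $Z$ in $\RR^d$ and $Z'$ in $\RR^{d\times m}$, set
\[
R^Z_{s,t}=Z_{s,t}-Z'_sW_{s,t},\qquad
\Xi_{s,t}(Z)=f(Z_s)W^*_{s,t}+Df(Z_s)[Z'_s\WW_{s,t}].
\]
Here, for a $d\times m$ matrix $A$, the expression $Df(Z)[A]$ means $\sum_l Df_l(Z)[A_l]$, where the subscript selects the $l$-th column, and likewise for $D^2f$. Chen's relation gives
\begin{equation}\label{eq:defect}
\Xi_{s,u}(Z)+\Xi_{u,t}(Z)-\Xi_{s,t}(Z)=G_{s,u,t}\bigl(Z_s,Z'_s,R^Z_{s,u},Z'_{s,u}\bigr),
\end{equation}
where, for $\xi=(Z,A,R,B)$ and $V=AW_{s,u}+R$,
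\begin{align}
G_{s,u,t}(\xi)&=\bigl(f(Z+V)-f(Z)-Df(Z)[AW_{s,u}]\bigr)W^*_{u,t}\notag\\
&\qquad+Df(Z+V)[(A+B)\WW_{u,t}]-Df(Z)[A\WW_{u,t}]\label{eq:G1}\\
&=Df(Z)[R]\,W^*_{u,t}+\int_0^1(1-\theta)D^2f(Z+\theta V)[V,V]\,W^*_{u,t}\,d\theta\notag\\
&\qquad+\int_0^1D^2f(Z+\theta V)[A\WW_{u,t},V]\,d\theta+Df(Z+V)[B\WW_{u,t}].\label{eq:G2}
\end{align}
The point of the next lemma is that $R$ and $B$ are not assumed to be small.

\begin{lem}\label{lem:G}
Let $0<\sigma\le1\le M$, and suppose that $|W_{s,u}|_8,|W^*_{u,t}|\le M\sigma$ and $|\WW_{u,t}|_8\le M\sigma^2$. Let $\xi=(Z,A,R,B)$ and $\bar\xi=(\bar Z,\bar A,\bar R,\bar B)$ satisfy
\[
|A|_8,\ |\bar A|_8,\ |B|_4\le M,\qquad |\bar R|_4\le M\sigma^2,\qquad |\bar B|_4\le M\sigma .
\]
Then, with $C$ depending only on $M$ and $\F$,
\[
|G_{s,u,t}(\xi)-G_{s,u,t}(\bar\xi)|
\le C\Bigl(\sigma^3|Z-\bar Z|_2+\sigma^3|A-\bar A|_8+\sigma|R-\bar R|_4+\sigma^2|B-\bar B|_4\Bigr).
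\]
\end{lem}

\begin{proof}
First replace $(R,B)$ by $(\bar R,\bar B)$ in \eqref{eq:G1}. Since $f$ and $Df$ are Lipschitz by \eqref{eq:f}, this costs at most $C(\sigma|R-\bar R|_4+\sigma^2|B-\bar B|_4)$.

Then replace $(Z,A)$ by $(\bar Z,\bar A)$ in \eqref{eq:G2}. The two values of $V$ now have $|\cdot|_4$ norm at most $C\sigma$, and they differ by at most $C\sigma|A-\bar A|_8$. The same holds for $A\WW_{u,t}$ with $\sigma^2$ in place of $\sigma$. Moreover $|\bar R|_2\le C\sigma^2$ and $|\bar B\WW_{u,t}|_2\le C\sigma^3$. By \eqref{eq:f}, each of the four terms changes by at most $C\sigma^3(|Z-\bar Z|_2+|A-\bar A|_8)$.
\end{proof}

Suppose that $Z'$ is obtained by evaluating $\F$ along $Z$ and its law. Then $Z'$ is bounded and $|Z'_{s,u}|_4\le C|Z_{s,u}|_4\le C(\sigma+|R^Z_{s,u}|_4)$. Since $G$ vanishes at $\bar\xi=(Z_s,0,0,0)$, we get, under the above bounds on the signal,
\begin{equation}\label{eq:apriori}
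|\Xi_{s,u}(Z)+\Xi_{u,t}(Z)-\Xi_{s,t}(Z)|\le C\bigl(\sigma^3+\sigma|R^Z_{s,u}|_4\bigr).
\end{equation}
The second lemma is Davie's bisection argument \cite{Dav}.

\begin{lem}\label{lem:davie}
For $\gamma>1/3$ and $M\ge1$ there are $c\in(0,1]$ and $C$ with the following property. Let $w$ be a control, $\sigma=w^\gamma$, $b\ge0$, and let $J$ be an interval with $w(J)\le c$. Suppose that $\rho_{s,t}=O(\sigma(s,t)^3)$ takes values in a normed space and that, for $s\le u\le t$ in $J$,
\[
|\rho_{s,t}-\rho_{s,u}-\rho_{u,t}|\le M\bigl(b\,\sigma(s,t)^3+\sigma(s,t)\,|\rho_{s,u}|\bigr).
\]
Then $|\rho_{s,t}|\le Cb\,\sigma(s,t)^3$ on $J$.
\end{lem}

\begin{proof}
Let $H<\infty$ be the best constant in $|\rho|\le H\sigma^3$ on $J$. Choose $u$ with $w(s,u)=w(s,t)/2$, so that $w(u,t)\le w(s,t)/2$. We obtain $H\le(2^{1-3\gamma}+Mc^\gamma)H+Mb$, and the factor of $H$ is less than one for small $c$.
\end{proof}

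\section{Estimates for the Mean Field Equation}\label{sec:mf}

The \emph{limit population tagged at $\omega$} is $(\Omega,\PP)$, with $Z^*=Z(\omega)$ for a random variable $Z$. Its signal has second level $\WW^*=\WW(\omega)$ and $\WW^{\omega'}=\WW^\perp(\omega',\omega)$.

\begin{defn}\label{def:sol}
A solution of \eqref{eq:mf} is a random continuous path $X$ started at $X_0$ such that, with $X'_t=\F(X_t,\cL(X_t))$ and $R=R^X$,
\begin{enumerate}
\item[(i)] $\|R_{s,t}\|_4\le C(t-s)^{2/p}$;
\item[(ii)] for almost every $\omega$, $X_{s,t}(\omega)-\Xi_{s,t}(X)=O((t-s)^{3/p})$, where $\Xi$ is computed on the limit population tagged at $\omega$.
\end{enumerate}
\end{defn}

Under the hypotheses of \cite[Theorem 4.3]{BCD2}, equation \eqref{eq:mf} has a unique solution in the sense of \cite{BCD1}, by \cite[Theorem 1.1]{BCD1}. That solution satisfies Definition \ref{def:sol}. Indeed, it is by definition a controlled path whose norm relative to $w_0$ lies in $L^8$, and it equals a rough integral with local expansion $\Xi$ and remainder $O(w_0^{3/p})$. Both (i) and (ii) follow from $w_0\le K(t-s)$. From now on we assume (W) and (F), and we fix a solution $X$.

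\begin{prop}\label{prop:X}
There is $c_0\in(0,1]$ such that, almost surely,
\begin{equation}\label{eq:Xloc}
|X_{s,t}|+|X'_{s,t}|\le Cw(s,t)^\alpha,\qquad |R_{s,t}|\le Cw(s,t)^{2\alpha}
\qquad\text{if }w(s,t)\le c_0 ,
\end{equation}
and, for all $s\le t$,
\begin{equation}\label{eq:Xglob}
|X_{s,t}|+|X'_{s,t}|\le CK(t-s)^\alpha,\qquad |R_{s,t}|\le CK(t-s)^{2\alpha}.
\end{equation}
\end{prop}

\begin{proof}
Fix $\omega$ and put $\rho_{s,t}=X_{s,t}(\omega)-\Xi_{s,t}(X)$. If $\sigma=w(s,t)^\alpha\le1$, then (W) gives the bounds on the signal required in Lemma \ref{lem:G}, and (i) gives $|R_{s,u}|_4\le|\rho_{s,u}|+C\sigma^2$. By \eqref{eq:apriori}, Lemma \ref{lem:davie} applies with $b=1$. This bounds $R$ and $X$ as in \eqref{eq:Xloc}. The bound on $X'$ follows from $|X'_{s,t}|\le C(|X_{s,t}|+\|X_{s,t}\|_2)$.

If $w(s,t)>c_0$, cut $[s,t]$ into at most $1+w(s,t)/c_0$ intervals on which \eqref{eq:Xloc} holds. This gives $|X_{s,t}|+|X'_{s,t}|+|R_{s,t}|\le Cw(s,t)$. In both cases \eqref{eq:Xglob} follows, since $w\le K(t-s)$ and $2\alpha<1$.
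\end{proof}

\section{Particle System and Propagation of Chaos}\label{sec:chaos}

\subsection{The Empirical Population}

We work on $(\Omega^{\mathbb N},\PP^{\otimes\mathbb N})$, with coordinates $\omega_i$, and keep the letters $\PP$ and $\EE$. The values of $X_0,W,\WW,w,K$ at $\omega_i$ are written $X_0^i,W^i,\WW^{i,i},w_i,K_i$, and those of $X,X',R$ are written $\bar X^i,\bar X'^{\,i},\bar R^i$. For $j\ne i$ we set $\WW^{j,i}=\WW^\perp(\omega_j,\omega_i)$.

The \emph{empirical population tagged at $i$} is $\{1,\dots,n\}$ with the uniform measure and $A^*=A^i$. Thus $|A|_r=|A^i|+\av A_r$. Its signal has second level $\WW^{\bullet,i}=(\WW^{j,i})_{j\le n}$. We write $f^i$, $\Xi^i$ and $G^i$ to display the tag.

The system \eqref{eq:ps} is an ordinary rough differential equation in $(\RR^d)^n$. By \eqref{eq:f}, its coefficients $f^i$ and their first two derivatives are bounded and Lipschitz. By the classical theory \cite{Dav,Gub} it has a unique solution $Z=(X^{i,n})_{i\le n}$, which is a measurable function of the inputs and is characterised by
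\begin{equation}\label{eq:psexp}
Z^i_0=X_0^i,\qquad Z^i_{s,t}-\Xi^i_{s,t}(Z)=O\bigl((t-s)^{3/p}\bigr),\qquad Z'^{\,i}_t=f^i(Z_t).
\end{equation}
The implicit constant may depend on $n$ and on the sample.

A \emph{kernel} is a pair of measurable functions $a(\omega)$ and $A(\omega',\omega)$. It defines a tagged variable on the limit population tagged at $\omega_i$, with value $a(\omega_i)$ at the tag and $A(\omega',\omega_i)$ at $\omega'$. It also defines one on the empirical population tagged at $i$, with value $a(\omega_i)$ at $i$ and $A(\omega_j,\omega_i)$ at $j\ne i$. The signal and $X,X',R,K$ are kernels. So is
\[
\kappa=K\bigl(K^*+[\WW]_{2/p}\bigr),
\]
which is at least one and has moments of all orders. Chen's relation gives, pointwise,
\begin{equation}\label{eq:WWinc}
|\WW_{s,t}-\WW_{s',t'}|\le C\kappa\,\bigl(|s-s'|+|t-t'|\bigr)^\alpha .
\end{equation}
For an expression built from kernels, $\Err^i$ denotes its value on the empirical population tagged at $i$ minus its value on the limit population tagged at $\omega_i$.

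\begin{lem}\label{lem:event}
Let $c>0$ and $\Gamma=2^{N_c}K$, and write $\Gamma_i=\Gamma(\omega_i)$. Let $\cA_n$ be the event on which
\begin{gather}
\av K_8\le1+\|K\|_8,\qquad
\av{\WW^{\bullet,i}_{s,t}}_8\le2w_i(s,t)^{2\alpha}\quad\text{whenever }i\le n,\ w_i(s,t)\le1,\label{eq:A1}\\
\av\Gamma_{16}\le1+\|\Gamma\|_{16}.\label{eq:A2}
\end{gather}
Then $\PP(\cA_n^c)=O(n^{-k})$ for every $k$.
\end{lem}

\begin{proof}
The conditions on $K$ and $\Gamma$ are handled by Lemma \ref{lem:burk} and Markov's inequality. Put $\Delta^i_{s,t}=\Err^i\int|\WW_{s,t}|^8d\pi$. By Lemma \ref{lem:burk} and \eqref{eq:WWinc}, for every $r\ge2$,
\[
\|\Delta^i_{s,t}\|_r\le Cn^{-1/2}(t-s)^{16/p},\qquad
\|\Delta^i_{s,t}-\Delta^i_{s',t'}\|_r\le Cn^{-1/2}\bigl(|s-s'|+|t-t'|\bigr)^\alpha .
\]
Lemma \ref{lem:kolm} gives $\|[\Delta^i]_{16\alpha}\|_r\le Cn^{-1/2}$ for all large $r$. So, outside an event of probability $O(n^{1-r/2})$, we have for all $i,s,t$
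\[
\av{\WW^{\bullet,i}_{s,t}}_8^8\le w_i(s,t)^{16/p}+(t-s)^{16\alpha}.\qedhere
\]
\end{proof}

The copies $\bar X^i$ solve \eqref{eq:ps} up to the sampling errors
\begin{gather*}
e^i_s=\Err^i f(X_s),\qquad
E^i_{s,t}=\Err^i Df(X_s)[X'_s\WW_{s,t}],\\
g^i_{s,u,t}=\Err^i G_{s,u,t}(X_s,X'_s,R_{s,u},X'_{s,u}).
\end{gather*}
By \eqref{eq:defect} these are related by
\begin{equation}\label{eq:g}
g^i_{s,u,t}=e^i_{s,u}W^i_{u,t}+E^i_{s,u}+E^i_{u,t}-E^i_{s,t}.
\end{equation}
We measure them by
\[
\eps^i=\eps^i_n=\sup_s|e^i_s|+[e^i]_\beta+[E^i]_{2\beta}+\sup_{s<u<t}\frac{|g^i_{s,u,t}|}{(t-s)^{3\beta}} .
\]
Call \emph{elementary} an error of the form
\begin{equation}\label{eq:elem}
\Err^i D^kf(X_s+\theta X_{s,t})[A_1,\dots,A_k],\qquad k\le2,\quad\theta\in[0,1],
\end{equation}
where the $A_l$ are kernels with $|A_l|\le C\kappa$ pointwise.

\begin{lem}\label{lem:elem}
Each of the quantities
\begin{equation}\label{eq:five}
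e^i_s,\qquad\frac{e^i_{s,t}}{(t-s)^\alpha},\qquad\frac{E^i_{s,t}}{(t-s)^{2\alpha}},\qquad
\frac{E^i_{s,t}-E^i_{s',t'}}{(|s-s'|+|t-t'|)^\alpha},\qquad\frac{g^i_{s,u,t}}{(t-s)^{3\alpha}}
\end{equation}
is, coordinatewise, a sum of boundedly many averages over $\theta$ of elementary errors. All five are bounded, uniformly in the times and in $n\ge i$, by a random variable $H_i$ with moments of all orders.
\end{lem}

\begin{proof}
The first and third are already of this form. For the second and fourth, apply the fundamental theorem of calculus to $f$ and to $Df$ along the segment between the two values of $X$. For the fifth, use \eqref{eq:G2} and absorb $W^*_{u,t}$ into an argument. In each case \eqref{eq:Xglob} and \eqref{eq:WWinc} show that the normalised arguments are at most $C\kappa$.

By \eqref{eq:f}, an elementary error is at most $C|\kappa|_4^2$ on the empirical population plus the same quantity on the limit population. Lemma \ref{lem:burk} gives $\sum_n\|\Err^i\int\kappa^4d\pi\|_r^r<\infty$ for $r>2$. Hence the supremum of this bound over $n$ has moments of all orders.
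\end{proof}

\subsection{Pathwise Stability}

\begin{prop}\label{prop:stab}
There are $c>0$ and $C$ such that, on the event $\cA_n$ associated with $c$,
\[
\sup_{t\le T}|X^{i,n}_t-\bar X^i_t|\le C\,\Gamma_i\bigl(\eps^i+\av\eps_{16}\bigr),\qquad i\le n .
\]
\end{prop}

\begin{proof}
Put $Y=Z-\bar X$, $Y'=Z'-\bar X'$ and $Q=R^Z-\bar R$, so that $Y_0=0$ and $Y_{s,t}=Y'_sW_{s,t}+Q_{s,t}$. Fix $\tau\le T$, restrict all times to $[0,\tau]$, and define the finite quantities
\[
S=S(\tau)=\av\eps_{16}+\sup_{s}\av{Y_s}_8,\qquad
U=S+\sup_{s<t}\frac{\av{Q_{s,t}}_4}{(t-s)^{2\beta}} .
\]
Steps 1 and 2, which determine $c$, use only \eqref{eq:A1}. Together with \eqref{eq:Xglob}, that condition gives
\begin{equation}\label{eq:pop}
\av{W_{s,t}}_8+\av{\bar X_{s,t}}_8+\av{\bar X'_{s,t}}_8\le C(t-s)^\beta,\qquad
\av{\bar R_{s,t}}_4\le C(t-s)^{2\beta}.
\end{equation}

\step1 \emph{The derivative $Y'$.} We have $Y'^{\,j}=f^j(Z)-f^j(\bar X)+e^j$. By \eqref{eq:f},
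\begin{equation}\label{eq:Yp}
|Y'^{\,j}_s|\le C\bigl(|Y^j_s|+\eps^j+S\bigr).
\end{equation}
Hence $\av{Y'_s}_8\le CS$ and $\av{Y_{s,t}}_4\le CU(t-s)^\beta$. To bound increments, write
\begin{align*}
Y'^{\,j}_{s,t}&=f^j(Z_t)-f^j(Z_s+\bar X_{s,t})+e^j_{s,t}\\
&\quad+\int_0^1\bigl(Df^j(Z_s+\theta\bar X_{s,t})-Df^j(\bar X_s+\theta\bar X_{s,t})\bigr)[\bar X_{s,t}]\,d\theta .
\end{align*}
With the tag at $j$, this is at most $C|Y_{s,t}|_2+\eps^j(t-s)^\beta+C|Y_s|_2|\bar X_{s,t}|_2$. Therefore
\begin{equation}\label{eq:dYp}
|Y'^{\,j}_{s,t}|\le C\bigl(|Y^j_s|+\eps^j+U\bigr)\bigl(|W^j_{s,t}|+|\bar X^j_{s,t}|+(t-s)^\beta\bigr)+C|Q^j_{s,t}| .
\end{equation}
The Cauchy--Schwarz inequality then yields $\av{Y'_{s,t}}_4\le CU(t-s)^\beta$.

\step2 \emph{One particle on a short interval.} Put the tag at $i$. Take an interval $J$ with $w_i(J)\le c_0$ and set
\[
b=\sup_{s\in J}|Y^i_s|+\eps^i+U .
\]
Let $s\le u\le t$ be in $J$ and $\sigma=w_i(s,t)^\beta$. By \eqref{eq:A1}, \eqref{eq:pop} and \eqref{eq:Xloc}, the signal and $\bar\xi=(\bar X_s,\bar X'_s,\bar R_{s,u},\bar X'_{s,u})$ satisfy the hypotheses of Lemma \ref{lem:G} with a deterministic $M$. So does $\xi=(Z_s,Z'_s,R^Z_{s,u},Z'_{s,u})$, simply because $\F$ is bounded. By Step 1,
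\begin{equation}\label{eq:diffs}
|Y_s|_8+|Y'_s|_8\le Cb,\qquad
|Y'_{s,u}|_4\le C\bigl(b\sigma+|Q^i_{s,u}|\bigr),\qquad
|Q_{s,u}|_4\le b\sigma^2+|Q^i_{s,u}| .
\end{equation}
Let $\rho_{s,t}$ be the remainder in \eqref{eq:psexp} minus the remainder in Definition \ref{def:sol}(ii) at $\omega_i$. Then $\rho_{s,t}=O(\sigma^3)$, and by the definitions of $E^i$ and $g^i$,
\begin{align*}
Q^i_{s,t}&=\rho_{s,t}+Df^i(Z_s)[Z'_s\WW^{\bullet,i}_{s,t}]-Df^i(\bar X_s)[\bar X'_s\WW^{\bullet,i}_{s,t}]+E^i_{s,t},\\
\rho_{s,t}-\rho_{s,u}-\rho_{u,t}&=G^i_{s,u,t}(\xi)-G^i_{s,u,t}(\bar\xi)+g^i_{s,u,t}.
\end{align*}
The first identity, with \eqref{eq:f}, \eqref{eq:A1} and \eqref{eq:diffs}, gives
\[
|Q^i_{s,t}|\le|\rho_{s,t}|+Cb\,w_i(s,t)^{2\alpha}+\eps^i(t-s)^{2\beta}.
\]
In particular $|Q^i_{s,u}|\le|\rho_{s,u}|+Cb\sigma^2$. The second identity, Lemma \ref{lem:G} and \eqref{eq:diffs} now give
\[
|\rho_{s,t}-\rho_{s,u}-\rho_{u,t}|\le C\bigl(b\sigma^3+\sigma|\rho_{s,u}|\bigr).
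\]
By Lemma \ref{lem:davie}, there is $c\le c_0$ such that $|\rho_{s,t}|\le Cb\sigma^3$ whenever $w_i(J)\le c$. Since $3\beta>1>2\alpha$, we conclude that, on such an interval,
\begin{equation}\label{eq:local}
|Q^i_{s,t}|\le Cb\,w_i(s,t)^{2\alpha}+\eps^i(t-s)^{2\beta},\qquad
|Y^i_{s,t}|\le Cb\,w_i(s,t)^\beta .
\end{equation}
Decrease $c$ so that $Cc^\beta\le1/2$ in the last bound. Then
\begin{equation}\label{eq:double}
b\le2\bigl(|Y^i_{\min J}|+\eps^i+U\bigr).
\end{equation}

\step3 \emph{One particle on the whole interval.} Iterating \eqref{eq:double} over at most $N_c(\omega_i)$ intervals, we get
\begin{equation}\label{eq:sup}
\sup_{s\le\tau}|Y^i_s|+\eps^i+U\le b_i:=2^{N_c(\omega_i)}(\eps^i+U).
\end{equation}
The bounds \eqref{eq:local} hold for all $s\le t\le\tau$ with $b_i$ in place of $b$. Indeed, if $w_i(s,t)>c$, they follow from $|Y^i_{s,t}|\le2b_i$ and $|Q^i_{s,t}|\le Cb_i(1+w_i(s,t)^{1/p})$, because $1/p<2\alpha$. As $w_i(s,t)\le K_i(t-s)$, we obtain
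\begin{align*}
|Y^i_{s,t}|&\le C\Gamma_i(\eps^i+U)(t-s)^\beta,\\
|Q^i_{s,t}|&\le C\Gamma_i(\eps^i+U)(t-s)^{2\alpha}+\eps^i(t-s)^{2\beta}.
\end{align*}

\step4 \emph{Averaging.} By \eqref{eq:A2} and the Cauchy--Schwarz inequality, $\av{\Gamma(\eps+U)}_8\le CU$. Hence
\begin{equation}\label{eq:avg}
\av{Y_{s,t}}_8\le CU(t-s)^\beta,\qquad
\av{Q_{s,t}}_4\le CU(t-s)^{2\alpha}+S(t-s)^{2\beta}.
\end{equation}
We also have $\av{Q_{s,t}}_4\le\av{Y_{s,t}}_4+\av{Y'_s}_8\av{W_{s,t}}_8\le CS$. Use \eqref{eq:avg} when $t-s\le h$ and this last bound when $t-s>h$. The result is
\[
U\le Ch^{2(\alpha-\beta)}U+(2+Ch^{-2\beta})S,
\]
so a small deterministic $h$ gives $U\le CS$. The first bound in \eqref{eq:avg} now shows that
\[
S(\tau)\le S(\tau')+C(\tau-\tau')^\beta S(\tau),\qquad\tau'\le\tau .
\]
Thus $S$ at most doubles over intervals of a fixed deterministic length, and $S(T)\le CS(0)=C\av\eps_{16}$. For $\tau=T$ we have shown that $U\le C\av\eps_{16}$, and \eqref{eq:sup} completes the proof.
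\end{proof}

\subsection{Propagation of Chaos}

By Remark \ref{rem:W}, the following statement contains \cite[Theorem 4.3]{BCD2}.

\begin{thm}\label{thm:chaos}
Assume \textup{(W)} and \textup{(F)}, and let $X$ solve \eqref{eq:mf} with $X_0\in L^2$. Almost surely,
\[
\sup_{t\le T}|X^{i,n}_t-\bar X^i_t|\longrightarrow0\quad\text{for each }i,
\qquad
\frac1n\sum_{i=1}^n\sup_{t\le T}|X^{i,n}_t-\bar X^i_t|\longrightarrow0 .
\]
Consequently $\frac1n\sum_{i\le n}\delta_{X^{i,n}}$ converges almost surely to $\cL(X)$, weakly on $C([0,T];\RR^d)$, and for every $k$ the law of $(X^{1,n},\dots,X^{k,n})$ converges to $\cL(X)^{\otimes k}$.
\end{thm}

\begin{rem}\label{rem:space}
Working on the product space is no restriction. In \cite{BCD2} the inputs $\zeta^i=(X_0^i,W^i,\WW^{i,i})$ are arbitrary independent copies, and the set-up is \emph{strong}: $\WW^\perp(\omega',\omega)=\mathcal I(W(\omega'),W(\omega))$ almost surely, for a measurable map $\mathcal I$. The cross integrals are $\mathcal I(W^j,W^i)$, so the particle systems have the same joint law as ours.

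The coupling is also the same. By the theorem, $X(\omega_1)$ is almost surely a measurable function of $(\zeta^1,\zeta^2,\dots)$ determined by $\F$ and $\mathcal I$. It does not depend on $\omega_2,\omega_3,\dots$, so by Fubini's theorem it is a function of $\zeta^1$ alone. This function serves for every set-up with the same input law and the same $\mathcal I$. In particular, it produces the copies $\bar X^i$ of \cite{BCD2}.
\end{rem}

\begin{proof}
\step1 \emph{Almost surely $\eps^1_n\to0$.} Fix $s\le t$. Given $\omega_1$, the pairs $(\bar X^j_s,\bar X'^{\,j}_s\WW^{j,1}_{s,t})$, $j\ge2$, are independent, identically distributed and square integrable. By the law of large numbers, the empirical law of the pairs with $1\le j\le n$ converges almost surely in $\bd_2$ to their common conditional law. Now $f(Z)$ and $Df(Z)[A]$ depend only on the tagged values and on the joint law of $(Z,A)$. Applying \eqref{eq:f} on an optimal coupling of the two laws, we get $e^1_s\to0$ and $E^1_{s,t}\to0$.

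Almost surely this holds for all rational $s\le t$. By Lemma \ref{lem:elem}, $e^1$ and $E^1$ are equicontinuous, so they tend to zero uniformly. By \eqref{eq:g}, so does $g^1$. Finally, a bound $|\Delta|\le H_1(t-s)^{k\alpha}$ implies
\[
\frac{|\Delta|}{(t-s)^{k\beta}}\le H_1^{\beta/\alpha}\,|\Delta|^{1-\beta/\alpha}.
\]
Applying this to $e^1_{s,t}$, $E^1_{s,t}$ and $g^1_{s,u,t}$ gives $\eps^1_n\to0$. The same holds for every fixed tag $i$.

\step2 \emph{Almost surely $\av{\eps_n}_{16}\to0$.} This is an instance of Hunt's lemma (see \cite{BD}), whose short proof we recall. Let $\mathcal E_n$ be the $\sigma$-field of events invariant under permutations of $\omega_1,\dots,\omega_n$, and let $\chi_k=\sup_{l\ge k}(\eps^1_l)^{16}$. By symmetry, for $n\ge k$,
\[
\av{\eps_n}_{16}^{16}=\EE\bigl[(\eps^1_n)^{16}\,\big|\,\mathcal E_n\bigr]\le\EE[\chi_k\,|\,\mathcal E_n].
\]
Since $\chi_k\le CH_1^{16}$ is integrable, backward martingale convergence gives
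$\EE\limsup_n\av{\eps_n}_{16}^{16}\le\EE\chi_k$.
The right-hand side tends to zero by Step 1 and dominated convergence.

\step3 By Lemma \ref{lem:event} and the Borel--Cantelli lemma, almost surely $\cA_n$ holds for all large $n$. Proposition \ref{prop:stab} gives the first limit. It also bounds the average in the second limit by $C\av\Gamma_{16}\av{\eps_n}_{16}$, which tends to zero. The remaining assertions follow because the $\bar X^i$ are independent with law $\cL(X)$, so that their empirical measure converges weakly to $\cL(X)$ almost surely.
\end{proof}

\section{Rate of Convergence}\label{sec:rate}

We now add item (b) of \cite[Theorem 5.1]{BCD2}.

\medskip\noindent\textbf{\textsf{Assumption (F$^+$).}}
\emph{The functions $\partial_x\F$, $D_\mu\F$, $\partial_xD_\mu\F$ and $D^2_\mu\F$ are bounded, and Lipschitz in all their variables, with the distance $\bd_1$ on measures.}

\begin{thm}\label{thm:rate}
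Assume \textup{(W)}, \textup{(F)} and \textup{(F$^+$)}, let $X$ solve \eqref{eq:mf}, and let $\bar\mu^n_t=\frac1n\sum_{j\le n}\delta_{\bar X^j_t}$. For every $r\ge1$ there is $q(r)$ such that, if $X_0\in L^{q(r)}$, then for all $n\ge1$
\[
\max_{i\le n}\Bigl\|\sup_{t\le T}|X^{i,n}_t-\bar X^i_t|\Bigr\|_r
+\Bigl\|\sup_{t\le T}\bd_1(\mu^n_t,\bar\mu^n_t)\Bigr\|_r\le Cn^{-1/2}.
\]
\end{thm}

\begin{rem}
Since $n^{-1/2}\le C\varsigma_n$, this contains \cite[Theorem 5.1]{BCD2}. Item (c) of that theorem is not needed, and the rate is better for $d\ge2$. The distance $\bd_1(\bar\mu^n_t,\cL(X_t))$, which appears in neither statement, still decays at a rate that depends on the dimension \cite{FG}.
\end{rem}

The proof requires one estimate on independent samples.

\begin{lem}\label{lem:sampling}
Assume \textup{(F$^+$)}, $r\ge2$ and $X_0\in L^{3r}$. Then every elementary error \eqref{eq:elem} has $L^r$ norm at most $Cn^{-1/2}$.
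\end{lem}

\begin{proof}
Let $\phi$ be one of $\F(x,\cdot)$, $\partial_x\F(x,\cdot)$ and $D_\mu\F(x,\cdot)(z)$. For square integrable $V_0,V_1$ and $V_\theta=V_0+\theta(V_1-V_0)$,
\begin{equation}\label{eq:ftc}
\phi(\cL(V_1))-\phi(\cL(V_0))=\int_0^1\EE\bigl[D_\mu\phi(\cL(V_\theta))(V_\theta)(V_1-V_0)\bigr]d\theta .
\end{equation}
By (F$^+$), the right-hand side and its Lipschitz constants in $x$ and $z$ are at most $C\|V_1-V_0\|_1$. Hence $\F$, $\partial_x^2\F$ and $\partial_zD_\mu\F$ are also $\bd_1$-Lipschitz in the measure. So all seven functions \eqref{eq:seven} are bounded and $\bd_1$-Lipschitz in the measure.

Take $i=1$. In this proof $Z$ stands for $X_s+\theta X_{s,t}$, which is bounded in $L^{3r}$ by \eqref{eq:Xglob}. Let $\nu$ be its law and $\nu_n$ its empirical law.

\step1 \emph{Fluctuations.} The empirical value of $D^kf(Z)[A_1,\dots,A_k]$ is a finite sum of averages over at most two indices. Replacing the $j$-th atom by an independent sample moves $\nu_n$ by at most $|Z^j-\tilde Z^j|/n$ in $\bd_1$. Apart from that, it affects a fraction at most $2/n$ of the summands. By H\"older's inequality the total change is $O(1/n)$ in $L^r$. By Lemma \ref{lem:burk}, it therefore suffices to bound the conditional mean of the error given $\omega_1$. At a further cost $O(1/n)$ we replace the atom $j=1$, but not the tag, by an independent sample.

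Now fix $\omega_1$. The $n$ atoms are independent and identically distributed. Write $B(Z;A_1,\dots,A_k)$ for the mean of the error, and compute tagged norms on the limit population. Since $|\kappa|_4$ has moments of all orders as a function of $\omega_1$, it is enough to prove that
\begin{equation}\label{eq:bias}
|B(Z;A_1,\dots,A_k)|\le Cn^{-1/2}\bigl(1+\|Z\|_2+|\kappa|_4\bigr)^3 .
\end{equation}

\step2 \emph{The bias for $k\le1$.} Here $Z$ may be any square integrable variable. For $\phi$ as above we claim that
\begin{equation}\label{eq:lind}
|\EE\,\phi(\nu_n)-\phi(\nu)|\le C\|Z\|_2^2/n .
\end{equation}
Let $\lambda_j=\frac1n\sum_{l\le j}\delta_{Z^l}+(1-\frac jn)\nu$, so that $\lambda_0=\nu$ and $\lambda_n=\nu_n$. One passes from $\lambda_{j-1}$ to $\lambda_j$ by moving the mass $\nu/n$ to the point $Z^j$ along straight lines. By \eqref{eq:ftc},
\[
\phi(\lambda_j)-\phi(\lambda_{j-1})
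=\frac1n\int\!\!\int_0^1D_\mu\phi(\lambda_{j,\theta})\bigl(y+\theta(Z^j-y)\bigr)(Z^j-y)\,d\theta\,\nu(dy),
\]
where the intermediate measures satisfy $\bd_1(\lambda_{j,\theta},\lambda_{j-1})\le\frac1n\int|Z^j-y|\,\nu(dy)$. Replacing $\lambda_{j,\theta}$ by $\lambda_{j-1}$ costs at most $C\|Z\|_2^2/n^2$ in mean. After this replacement, the integral in $\theta$ is antisymmetric in $(y,Z^j)$. As $Z^j$ has law $\nu$ and is independent of $\lambda_{j-1}$, the resulting term has mean zero. Summing over $j$ proves \eqref{eq:lind}.

This covers $k=0$ and the term $\partial_x\F\,A^*$ of $Df(Z)[A]$. The other term has mean $\EE[D_\mu\F(Z^*,\nu_n)(Z^1)A^1]$. Resampling the atom $Z^1$ inside $\nu_n$ costs at most $C\|Z\|_2|A|_2/n$ and makes the measure independent of $(Z^1,A^1)$. Then \eqref{eq:lind} applies conditionally on $(Z^1,A^1)$. Altogether
\begin{equation}\label{eq:bias1}
|B(Z)|\le C\|Z\|_2^2/n,\qquad |B(Z;A)|\le C(1+\|Z\|_2)^2|A|_2/n .
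\end{equation}

\step3 \emph{The bias for $k=2$.} We interpolate, as in Landau's inequality. Taylor's formula and \eqref{eq:f}, applied on both populations, give for $\eta\in(0,1]$
\[
\bigl|B(Z+\eta A_2;A_1)-B(Z;A_1)-\eta\,B(Z;A_1,A_2)\bigr|\le C\eta^2|\kappa|_4^3 .
\]
Here we used Jensen's inequality to bound the mean of the empirical $|\kappa|_4^3$. Together with \eqref{eq:bias1}, this yields
\[
|B(Z;A_1,A_2)|\le C\Bigl(\frac1{n\eta}+\eta\Bigr)\bigl(1+\|Z\|_2+|\kappa|_4\bigr)^3 .
\]
The choice $\eta=n^{-1/2}$ proves \eqref{eq:bias}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
\step1 \emph{On the event $\cA_n$.} Let $\varrho\ge\max(2r,16)$ be large, and take $q(r)=6\varrho$. By Lemmas \ref{lem:elem} and \ref{lem:sampling}, the five quantities \eqref{eq:five} have $L^{2\varrho}$ norm at most $Cn^{-1/2}$. Using \eqref{eq:g} for the increments of $g^i$, we see that $e^i_{s,t}$, $E^i_{s,t}$ and $g^i_{s,u,t}$ satisfy the hypotheses of Lemma \ref{lem:kolm} in $L^\varrho$, with $\eta=Cn^{-1/2}$ and $a=\alpha,2\alpha,3\alpha$ respectively. Since also $\sup_s|e^i_s|\le|e^i_0|+T^\beta[e^i]_\beta$, we get
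\[
\|\av\eps_{16}\|_\varrho\le\|\eps^1\|_\varrho\le Cn^{-1/2}.
\]
Proposition \ref{prop:stab} and H\"older's inequality now give
\[
\Bigl\|\mathbf 1_{\cA_n}\sup_t|X^{i,n}_t-\bar X^i_t|\Bigr\|_r\le C\|\Gamma\|_{2r}\,n^{-1/2}.
\]

\step2 \emph{Outside $\cA_n$.} A crude bound is enough. Let
\[
L=\max_{i\le n}K_i+\max_{i,j\le n}[\WW^{j,i}]_{2/p}^{p/2},
\]
so that $\|L\|_{2r}\le Cn^2$. Use the control $L(t-s)$, with $\sigma=(L(t-s))^\alpha\le1$. Let $\rho=(\rho^i)_{i\le n}$ be the vector of remainders in \eqref{eq:psexp}, with the maximum norm. For every tag, the signal satisfies the bounds of Lemma \ref{lem:G} and $|R^Z_{s,u}|_4\le C(\sigma^2+|\rho_{s,u}|)$. By \eqref{eq:apriori} and Lemma \ref{lem:davie}, $|X^{i,n}_{s,t}|\le C$ whenever $L(t-s)$ is below a deterministic constant. Hence $\sup_t|X^{i,n}_t-X_0^i|\le CL$. The same bound holds for $\bar X^i$ by \eqref{eq:Xglob}. By Lemma \ref{lem:event},
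\[
\Bigl\|\mathbf 1_{\cA_n^c}\sup_t|X^{i,n}_t-\bar X^i_t|\Bigr\|_r
\le Cn^2\,\PP(\cA_n^c)^{1/(2r)}\le Cn^{-1/2}.
\]
This bounds the first term in the statement. The second follows from
$\bd_1(\mu^n_t,\bar\mu^n_t)\le\frac1n\sum_i|X^{i,n}_t-\bar X^i_t|$.
\end{proof}

\appendix
\section{Auxiliary Estimates}

\begin{lem}\label{lem:burk}
Let $r\ge2$ and $\Psi=\Psi(\omega_1,\dots,\omega_n)\in L^r$. Suppose that replacing any one $\omega_j$, $j\ge2$, by an independent copy changes $\Psi$ by at most $M/n$ in $L^r$. Then
\[
\|\Psi-\EE[\Psi\,|\,\omega_1]\|_r\le C_rMn^{-1/2}.
\]
In particular, if both components of a kernel $A$ have $L^r$ norm at most $M$, then $\|\Err^i\int A\,d\pi\|_r\le C_rMn^{-1/2}$.
\end{lem}

\begin{proof}
By Jensen's inequality, the increments $D_j$ of the martingale $\EE[\Psi\,|\,\omega_1,\dots,\omega_j]$ satisfy $\|D_j\|_r\le M/n$ for $j\ge2$. Burkholder's inequality \cite{Bur} gives $\|\sum_jD_j\|_r\le C_r(\sum_j\|D_j\|_r^2)^{1/2}$. For the last assertion, take $i=1$ and note that the conditional mean of the error comes only from the atom $j=1$, so it is at most $2M/n$ in $L^r$.
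\end{proof}

\begin{lem}\label{lem:kolm}
Let $0<b<a$, and let $r$ be large enough in terms of $a,b,\alpha$. Let $\Delta_x$ be a continuous random field indexed by $x=(s,u,t)$, $0\le s\le u\le t\le T$, such that
\[
\|\Delta_x\|_r\le\eta\,(t-s)^a,\qquad\|\Delta_x-\Delta_{x'}\|_r\le\eta\,|x-x'|^\alpha .
\]
Then $\bigl\|\sup_{x:\,s<t}|\Delta_x|/(t-s)^b\bigr\|_r\le C\eta$. This applies in particular to fields that do not depend on $u$.
\end{lem}

\begin{proof}
Extend $\Delta$ to $[0,T]^3$ by sorting the coordinates. For $r>6/\alpha$, Kolmogorov's criterion \cite[Theorem I.2.1]{RY} shows that the $\alpha/2$-H\"older seminorm $H$ of $\Delta$ satisfies $\|H\|_r\le C\eta$. Let $M_k$ be the supremum of $|\Delta|$ over the set $\{t-s\le2^{-k}T\}$. Choose in this set a net of mesh $h=2^{-2ka/\alpha}$ with at most $Ch^{-3}$ points. Then $M_k$ is at most the maximum over the net plus $Hh^{\alpha/2}$, so
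\[
\|M_k\|_r\le C\eta\,2^{-ka}\,2^{6ka/(\alpha r)} .
\]
The supremum in the statement is at most $C\sum_{k\ge0}2^{kb}M_k$. This series has $L^r$ norm at most $C\eta$ as soon as $6a/(\alpha r)<a-b$.
\end{proof}

\end{document}
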